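\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fait}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\rk}{\hbox{\rm rk}\,}
\newcommand{\PSL}{\hbox{\rm PSL}}
\newcommand{\PGL}{\hbox{\rm PGL}}
\renewcommand{\o}{^\circ}

\title{Small groups of finite Morley rank\\ with a $2$-unipotent subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Deloro and Jaligot, of the groups
of finite Morley rank of even or mixed type whose local subgroups are solvable. A single
argument covers both types. It uses rank computations and textbook properties of
solvable groups, and no earlier recognition theorem.
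\end{abstract}

\section{Introduction}

Thompson's $N$-groups, the finite groups with solvable local subgroups, have a natural
counterpart among groups of finite Morley rank. There, as in the finite case, the
analysis is organized around involutions, and it divides according to the shape of a
Sylow $2$-subgroup. Recall that a group is {\em $2$-unipotent} if it is a definable
connected nilpotent $2$-group of bounded exponent, and a {\em $2$-torus} if it is a
divisible abelian $2$-group.

\begin{fait}\label{FactSylow}
{\bf \cite{BP90}}
In a group of finite Morley rank the Sylow $2$-subgroups form one conjugacy class, and
the connected component of each is a central product of a $2$-unipotent group and a
$2$-torus.
\end{fait}

When the Sylow $2$-subgroups are infinite, the type of the group is {\em odd} if the
unipotent factor is trivial, {\em even} if the torus is trivial, and {\em mixed}
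otherwise. The smallness condition we work with comes from \cite{DJ12}.

\begin{defi}
A group $G$ of finite Morley rank is called {\em locally$\o$ solvable$\o$} when
$N_G\o(X)$ is solvable for every infinite solvable subgroup $X$.
\end{defi}

We shall apply this only to definable connected subgroups $X$. Our purpose is to give a
new proof of the main theorem of \cite{DJ10}.

\begin{theo}[Deloro and Jaligot]\label{TheoMain}
A locally$\o$ solvable$\o$ group $G$ of finite Morley rank whose Sylow $2$-subgroups are
infinite satisfies one and only one of the following.
\begin{itemize}
\item[$(1)$] $G\o$ is solvable.
\item[$(2)$] $G=G\o\times E$, where $E$ is finite and $G\o\simeq\PSL_2(K)$ for an
algebraically closed field $K$ of characteristic $2$.
\item[$(3)$] $G\o$ is a nonsolvable group of odd type.
\end{itemize}
\end{theo}

In \cite{DJ10}, the even type case is deduced from the classification of the simple
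groups of even type \cite{ABC08} and from the theory of central extensions \cite{AC99}.
Mixed type is then excluded by a second argument, which uses the even type case, weak
embedding, and a lemma from \cite{Jal99}. The same paper outlines how the classification
might be replaced by the recognition theorem of \cite[\S3]{Jal01}. The sequel \cite{DJ16}
still quotes the result as a consequence of \cite{ABC08}.

None of these results is needed here. We prove the following statement directly, with no
assumption on $2$-tori and no passage to a simple quotient. Note that
$\PGL_2(K)\simeq\PSL_2(K)$ for $K$ algebraically closed.

\begin{theo}\label{TheoConnected}
Let $G$ be a connected, nonsolvable, locally$\o$ solvable$\o$ group of finite Morley
rank with a nontrivial $2$-unipotent subgroup. Then $G\simeq\PGL_2(K)$ for an
algebraically closed field $K$ of characteristic $2$.
\end{theo}

The background we need is listed in Section \ref{SectionBackground}. In Section
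\ref{SectionUniqueness} we single out a family $I$ of involutions, and show that certain
products of two of them have abelian connected centralizers. Counting the elements of
$I$ in the cosets of a Borel subgroup produces the field and a torus in Section
\ref{SectionTori}, and double transitivity follows in Section \ref{SectionDouble}. In
Section \ref{SectionThree} a count of elements of order $3$ shows that the root group is
the additive group of the field. The projective line is then read off in Section
\ref{SectionRecognition}.

Several ideas are borrowed. Lemma \ref{LemUniqueness} is a case of the Uniqueness
Theorem of \cite[\S4.1]{DJ12}, and we repeat its standard proof. Matching involutions
against cosets to find a torus, and comparing generic unions of double cosets, are the
methods of \cite{BDN94, Alt96, ABC99, Jal01}, which are the closest earlier works.
Relations between elements of order $2$ and $3$ have long been exploited in finite
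groups, for instance in \cite{FT62}. The savings here have two sources. First, Lemma
\ref{LemInversion} lets us run the count on $I$ alone, so that we need neither strong
embedding nor any information about the other involutions. Second, the tetrahedral
relation used in Proposition \ref{PropRootGroup} removes the need to analyze Sylow
$2$-subgroups or to quote a classification of Zassenhaus groups.

\subsection{Background}\label{SectionBackground}

We use freely the basic properties of rank and degree \cite[Chapters 4 and 5]{BN94}. In
particular, a connected group has no two disjoint generic subsets, it acts trivially on
any finite set on which it acts definably, and its commutator subgroup is definable and
connected. We write $x^g=g^{-1}xg$. Beyond this, the proof of Theorem
\ref{TheoConnected} relies on four classical facts, in which all groups have finite
Morley rank.

\begin{fait}\label{FactNilpotent}
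{\bf \cite[\S6.1]{BN94}}
In a connected nilpotent group, a proper definable subgroup has infinite index in its
normalizer, and an infinite definable normal subgroup contains infinitely many central
elements.
\end{fait}

\begin{fait}\label{FactSolvable}
{\bf (\cite{Nes90b}, \cite[Chapter 9]{BN94})}
If $H$ is connected and solvable, then $H'$ is nilpotent, and $H$ has a largest
$2$-unipotent subgroup $U_2(H)$.
\end{fait}

\begin{fait}\label{FactInversion}
{\bf \cite{Nes90a}}
Let $\alpha$ be a definable automorphism of a connected group $H$, with $\alpha^2=1$ and
$C_H(\alpha)$ finite. Then $\alpha$ inverts $H$, and so $H$ is abelian.
\end{fait}

\begin{fait}\label{FactField}
{\bf (Zilber's Field Theorem \cite[Theorem 9.1]{BN94})}
Let an infinite abelian group $H$ act definably and faithfully on an infinite abelian
group $A$ which has no proper infinite definable $H$-invariant subgroup. Then there is a
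definable algebraically closed field $K$ such that, definably, $A\simeq K_+$ and $H$
embeds in $K^\times$, acting by multiplication.
\end{fait}

We also record an easy and well known lemma.

\begin{lem}\label{LemCoset}
In a group of finite Morley rank, let $b$ normalize a definable connected solvable
subgroup $F$. If $C_F(b)$ is finite, then $bF=b^F$.
\end{lem}
\proof
The class $b^F$ is contained in $bF$ and has the same rank, so the commutators $[b,u]$,
for $u\in F$, form a generic subset of $F$. The map $u\mapsto[b,u]$ induces an
endomorphism of $F/F'$, which is therefore onto. Thus every element of $bF$ has an
$F$-conjugate in $bF'$, and $bF'=b^{F'}$ by induction on the derived length.
\qed

\subsection{Unipotent subgroups and their involutions}\label{SectionUniqueness}

From now on $G$ is as in Theorem \ref{TheoConnected}, and we argue by induction on its
rank. Local$\o$ solvability$\o$ passes to definable subgroups, and $\PGL_2(K)$ is
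centerless. Hence a proper definable connected subgroup of $G$ is solvable as soon as it
has a nontrivial center and a nontrivial $2$-unipotent subgroup. Note also that $Z(G)$
is finite, as $G$ is not solvable.

\begin{lem}\label{LemUniqueness}
Distinct maximal $2$-unipotent subgroups of $G$ have finite intersection.
\end{lem}
\proof
Otherwise choose two of them, $V\neq W$, with $X=(V\cap W)\o\neq1$ of maximal rank. The
group $N\o(X)$ is solvable, so by Fact \ref{FactSolvable} a single maximal $2$-unipotent
subgroup $Y$ of $G$ contains both $N_V\o(X)$ and $N_W\o(X)$. These two groups have larger
rank than $X$ by Fact \ref{FactNilpotent}. The choice of $X$ forces $V=Y=W$, a
contradiction.
\qed

Fix a maximal $2$-unipotent subgroup $U$, and put
$$M=N(U)\quad\mbox{and}\quad B=M\o.$$
Then $B$ is solvable, $M<G$, and $U=U_2(B)$. Lemma \ref{LemUniqueness} gives:
$$B\cap U^g\mbox{ is finite for all }g\notin M.\leqno(*)$$
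It also shows that $B$ contains every definable connected solvable subgroup $H$ with
$H\cap U$ infinite. Indeed, $U$ is then the only maximal $2$-unipotent subgroup
containing $U_2(H)$, so $H$ normalizes $U$.

The group $B'U$ is connected, and it is nilpotent as a product of two normal nilpotent
subgroups. By Fact \ref{FactNilpotent}, $U\cap Z(B'U)$ is infinite. Inside it choose $A$
minimal among the infinite definable normal subgroups of $B$. Then $A$ is connected, and
it has exponent $2$ since an infinite abelian $2$-group of bounded exponent has
infinitely many involutions. Put
$$F=C_B\o(A),\qquad a=\rk A,\qquad f=\rk F.$$
Thus $B'U\leq F\trianglelefteq B$, and $B/F$ is abelian. Unless $B$ centralizes $A$,
Fact \ref{FactField} applies to the action of $B/C_B(A)$ on $A$.

\begin{lem}\label{LemIntersection}
If $g\notin M$, then $F\cap F^g$ is finite and $(B\cap B^g)\o$ is abelian.
\end{lem}
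\proof
Suppose $X=(F\cap F^g)\o\neq1$. Then $N\o(X)$ is solvable and contains $A$, so it lies in
$B$. It also contains $A^g$, against $(*)$. The commutator subgroup of $(B\cap B^g)\o$ is
connected and lies in $F\cap F^g$, so it is trivial.
\qed

Let $\Omega$ be the set of conjugates of $U$, on which $G$ acts by conjugation. We call
its elements {\em points}.

\begin{lem}\label{LemCentralizer}
If $i\in A\setminus Z(G)$, then $C\o(i)=F$, and $U$ is the only point fixed by $i$.
\end{lem}
\proof
The proper subgroup $C\o(i)$ contains $U$, so it has $i$ in its center. By induction it
is solvable, and therefore it lies in $B$. Now $C_B(i)=C_B(A)$, either trivially or by
Fact \ref{FactField}, and so $C\o(i)=F$.

Suppose $i$ normalizes $U^g$. If $C_{U^g}(i)$ were finite, then $i$ would invert $U^g$ by
Fact \ref{FactInversion}, and would thus centralize the infinite group $A^g$. So
$C_{U^g}(i)$ is infinite. Its connected component lies in $B$, and $g\in M$ by $(*)$.
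\qed

The only involutions we shall count are those in the definable set
$$I=\bigcup_{g\in G}A^g\setminus Z(G).$$
By Lemma \ref{LemCentralizer}, each $w\in I$ fixes a unique point, which we denote by
$U_w$, and $w\in U_w$. The next lemma is our main tool.

\begin{lem}\label{LemInversion}
Let $w\in I\setminus M$ and $b\in B\setminus U_w$, and assume $wb\in I$. Then $w$ inverts
$C\o(b)$. Moreover $C_B\o(b)\leq B\cap B^w$, and $C_F(b)$ is finite.
\end{lem}
\proof
We have $U_{wb}\neq U_w$, since $b=w\cdot wb$ is not in $U_w$. By Lemmas
\ref{LemCentralizer} and \ref{LemIntersection}, the group
$C(w)\cap C(wb)=C(w)\cap C(b)$ is finite. As $w$ inverts $b$, it normalizes $C\o(b)$, and
inverts it by Fact \ref{FactInversion}. In particular $w$ normalizes all subgroups of
$C\o(b)$. Hence $C_B\o(b)\leq B\cap B^w$ and $C_F\o(b)\leq F\cap F^w$, and the last group
is finite.
\qed

\subsection{Inverted tori}\label{SectionTori}

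Call a coset $gB$ {\em rich} if $g\notin M$ and $gB\cap I$ is infinite.

\begin{lem}\label{LemRich}
Every rich coset contains some $w\in I$ for which $T=(B\cap B^w)\o$ has the following
properties.
\begin{itemize}
\item[$(1)$] $w$ inverts $T$, and $T=C_B\o(b)$ for some $b\in B\setminus F$.
\item[$(2)$] $B=FT$ and $\rk(wB\cap I)\leq\rk T=\rk B-f$.
\end{itemize}
\end{lem}
\proof
Let $gB$ be rich. For $w\in gB\cap I$ we have $B^w=gBg^{-1}$, so $T$ does not depend on
$w$. If $b\in B$ and $wb\in I$, then $w$ inverts $b$. Hence
$gB\cap I\subseteq w(B\cap B^w)$. This bounds the rank of $gB\cap I$ by $\rk T$, and
allows us to choose $w$ so that $wT\cap I$ is infinite.

By $(*)$, $B\cap U_w$ is finite, so there is $b\in T\setminus U_w$ with $wb\in I$. Lemma
\ref{LemInversion} shows that $C_B\o(b)$ is inverted by $w$ and contained in $T$. Since
$T$ is abelian, $C_B\o(b)=T$. The same lemma shows that $C_F(b)$ is finite. Thus
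$T\cap F$ is finite, and $b\notin F$ because $F$ centralizes $A$. Finally
$b^B\subseteq bF$, so $\rk T\geq\rk B-f$. It follows that equality holds and that $B=FT$.
\qed

\begin{lem}\label{LemCount}
We have $\rk B=f+a$, and the union of the rich cosets is generic in $G$.
\end{lem}
\proof
By Lemma \ref{LemCentralizer}, $(i,g)\mapsto i^g$ maps
$(A\setminus Z(G))\times(G\setminus M)$ into $I\setminus M$. The element $i^g$ determines
the point $U^g$, and hence the coset $Mg$. So the fibers have rank at most $\rk B$, and
$$\rk(I\setminus M)\geq\rk(G/B)+a.$$
The cosets of $B$ which are not rich account for a subset of $I\setminus M$ of rank at
most $\rk(G/B)$. Each rich coset meets $I$ in rank at most $\rk B-f$, and
$\rk B-f=\rk i^B\leq a$ for $i\in A\setminus Z(G)$. As $a>0$, the displayed inequality
requires that $\rk B-f=a$ and that the rich cosets form a generic subset of $G/B$.
\qed

For the rest of the proof we fix $w$ and $T$ as in Lemma \ref{LemRich}. Thus $\rk T=a$.

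\begin{prop}\label{PropTorus}
We have $B=F\rtimes T$ and $A\rtimes T\simeq K_+\rtimes K^\times$, for an algebraically
closed field $K$ of characteristic $2$. For every $t\neq1$ in $T$, the group $C\o(t)$ is
abelian, $C_B\o(t)=T$, and $tF=t^F$.
\end{prop}
\proof
As $F<B$, Fact \ref{FactField} gives an algebraically closed field $K$ with $A\simeq K_+$,
necessarily of characteristic $2$. The group $B/C_B(A)$ has rank $a$, so it is all of the
connected group $K^\times$. Since $B=FT$, the group $T$ maps onto $K^\times$, and the
kernel $C_T(A)$ is finite.

The $2$-elements of $T$ lie in this kernel, so they form a finite group. Squaring is then
an endomorphism of $T$ with finite kernel, and is onto by connectedness. A finite
$2$-divisible $2$-group is trivial, so $T$ has no involutions.

Let $t\neq1$ be in $T$, and write $t=s^2$ with $s\in T$. Then $wt=w^s\in I$, and
$t\notin U_w$ as $t$ is not a $2$-element. By Lemma \ref{LemInversion}, $C\o(t)$ is
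abelian, $C_B\o(t)=T$, and $C_F(t)$ is finite. Lemma \ref{LemCoset} gives $tF=t^F$.
Furthermore $t$ does not centralize $A$. So $T$ is faithful on $A$, and $T\cap F=1$.
\qed

\begin{cor}\label{CorBorel}
\begin{itemize}
\item[$(1)$] For $b\in B\setminus F$, the group $C_B\o(b)$ is an $F$-conjugate of $T$
containing $b$.
\item[$(2)$] $N_F(T)=1$, and so $N_B(T)=T$.
\item[$(3)$] $\rk(B\cap B^g)\leq a$ for every $g\notin M$.
\end{itemize}
\end{cor}
\proof
$(1)$. By Proposition \ref{PropTorus}, $b$ is $F$-conjugate to a nontrivial element of
$T$.

$(2)$. If $u\in N_F(T)$, then $[u,T]\leq F\cap T=1$. Take $t\neq1$ in $T$. Then
$T\leq C_B\o(tu)$, so $tu\in C_B\o(tu)=T$ by $(1)$. Hence $u=1$.

$(3)$. By Lemma \ref{LemIntersection}, $(B\cap B^g)\o$ is abelian, and if it is
nontrivial it has an element outside $F$ or outside $F^g$. It centralizes this element,
so we may apply $(1)$ in $B$ or in $B^g$.
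\qed

\subsection{Double transitivity}\label{SectionDouble}

Fix an element $h$ of order $3$ in $T\simeq K^\times$. It generates the only subgroup of
order $3$ of $T$.

\begin{lem}\label{LemRank}
We have $C\o(h)=T$ and $\rk G=2f+a$.
\end{lem}
\proof
Put $D=N(T)\setminus M$, and consider the product map
$$F\times D\times F\longrightarrow G,\qquad(u,c,v)\longmapsto g=ucv.$$
It is injective. Indeed $(B\cap B^c)\o=T$ by Corollary \ref{CorBorel} $(3)$, so
$(B\cap B^g)\o=T^v$, and this determines $v$ by Corollary \ref{CorBorel} $(2)$. In the
same way $g^{-1}$ determines $u$.

Its image is generic. Indeed, by Lemma \ref{LemRich} and Corollary \ref{CorBorel} $(1)$,
any rich coset has a representative normalizing $T^v$ for some $v\in F$. The coset can
then be written as $v^{-1}cB=v^{-1}cTF$ with $c\in D$, so it lies in $FDF$. Now apply
Lemma \ref{LemCount}.

Since $G$ is connected, it follows that $D$ has degree $1$, and that $\rk G=2f+\rk D$.

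The connected group $N\o(T)$ centralizes $h$, whereas $w$ inverts $h$. So $N\o(T)$ and
$wN\o(T)$ are distinct cosets in $N(T)$. If $N\o(T)\not\leq M$, then each of them has a
generic subset outside $M$, and $D$ has degree at least $2$. Therefore $N\o(T)\leq B$,
and $N\o(T)=T$ by Corollary \ref{CorBorel} $(2)$. As $wT\subseteq D$, we get $\rk D=a$.
Finally $C\o(h)$ is abelian and contains $T$, so it equals $T$.
\qed

\begin{prop}\label{PropDouble}
We have $M=B$ and $G=B\cup BwB$, and $F$ acts regularly on $\Omega\setminus\{U\}$.
\end{prop}
\proof
For any $g\notin M$, Corollary \ref{CorBorel} $(3)$ and Lemma \ref{LemRank} give
$$\rk(BgB)=2\,\rk B-\rk(B\cap B^g)\geq2f+a=\rk G.$$
There is only one generic double coset, so $G\setminus M=BwB=BwF$. Thus $F$ is transitive
on $\Omega\setminus\{U\}$. The stabilizer $F\cap M^w$ of the point $U^w$ is finite, since
its connected component lies in $F\cap T$. It is normalized by $T$, hence centralized by
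$T$, hence trivial by Corollary \ref{CorBorel} $(2)$.

If $m\in M$, write $mw=bwu$ with $b\in B$ and $u\in F$. Then $u^w=b^{-1}m\in M$, so
$u\in F\cap M^w=1$ and $m=b$.
\qed

\subsection{Elements of order $3$}\label{SectionThree}

So far we know little about $F$, not even that it is a $2$-group. It is determined by the
following count.

\begin{prop}\label{PropRootGroup}
$F=A$.
\end{prop}
\proof
Suppose not. As $F$ is connected, $f>a$. By Lemma \ref{LemRank},
$$\rk h^G=2f>f+a=\rk B=\rk(G/F).$$
So some left coset of $F$ outside $B$ contains infinitely many conjugates of $h$. Now all
these cosets are conjugate to $wF$. Indeed, by Proposition \ref{PropDouble} each has the
form $uwtF$ with $u\in F$ and $t\in T$, and $uwtF=(wF)^{su^{-1}}$ where $s\in T$ and
$s^2=t$. In particular the coset $whF$ contains infinitely many elements of order $3$.

Let $wz$ be one of them, with $z\in hF$. Since $hF=h^F$, we have
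$$w^2=z^3=(wz)^3=1,$$
which are the defining relations of the alternating group $A_4$. Explicitly,
$1=(wz)^3=w\,w^{z^2}w^z$, so that $w^zw=w^{z^2}$ is an involution, and $w^z$ commutes
with $w$. Therefore $w^z$ fixes the unique fixed point $U_w$ of $w$. But the unique fixed
point of $w^z$ is $(U_w)^z$. Hence $z$ fixes $U_w$.

As $U_w\neq U$ and $F$ is regular on $\Omega\setminus\{U\}$, only one element of $hF$
fixes $U_w$. So $whF$ contains at most one element of order $3$, a contradiction.
\qed

\subsection{Recognition of $\PSL_2$}\label{SectionRecognition}

\noindent
{\bf Proof of Theorem \ref{TheoConnected}.}
We now have $B=A\rtimes T\simeq K_+\rtimes K^\times$, with $A$ regular on
$\Omega\setminus\{U\}$. Identify $\Omega$ with $K\cup\{\infty\}$ by letting $\infty$ be
the point $U$, and $x\in K\simeq A$ the point $U^{wx}$. Then $A$ acts by translations. The
group $T$ fixes $0=U^w$, so it acts by multiplications. Thus $B$ acts faithfully, as the
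affine group of $K$. Since $B=M$ is the stabilizer of $\infty$, the action of $G$ is
faithful too.

The involution $w$ exchanges $0$ and $\infty$, and its fixed point $U_w$ is some
$c\in K^\times$. As $w$ inverts $T$, it sends $\lambda c$ to $\lambda^{-1}c$ for each
$\lambda\in K^\times$. In other words, $w$ is the map $x\mapsto c^2/x$. This map and the
affine group generate $\PGL_2(K)$, while $w$ and $B$ generate $G$ by Proposition
\ref{PropDouble}. Hence $G\simeq\PGL_2(K)$.
\qed

\noindent
{\bf Proof of Theorem \ref{TheoMain}.}
In characteristic $2$ the group $\PSL_2(K)$ is nonsolvable and has an infinite subgroup
of exponent $2$, so the three cases exclude each other. Assume that neither $(1)$ nor
$(3)$ holds. The Sylow $2$-subgroups of $G\o$ are infinite, so $G\o$ has a nontrivial
$2$-unipotent subgroup by Fact \ref{FactSylow}. By Theorem \ref{TheoConnected} we may
identify $G\o$ with $\PGL_2(K)$, where $K$ is algebraically closed of characteristic $2$.

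In $\PGL_2(K)$ the centralizers of involutions are the conjugates of the translation
group, and they correspond bijectively to the points of the projective line. Since $G$
permutes them, the action of $G\o$ on $K\cup\{\infty\}$ extends to $G$. Let $E$ be the
subgroup of $G$ fixing each of $\infty$, $0$ and $1$. As $G\o$ is sharply $3$-transitive,
$G=G\o\rtimes E$, and $E$ is finite.

An element of $E$ normalizes the translation group, and also the group of
multiplications, which is the stabilizer in $G\o$ of $0$ and $\infty$. As it fixes $0$
and $1$, the permutation it induces on $K$ is additive and multiplicative. It is thus a
field automorphism of finite order. By the Artin--Schreier theorem, an algebraically
closed field of positive characteristic has no proper subfield over which it has finite
degree \cite[VI, \S9]{Lan02}, so this automorphism is trivial. Hence $E$ is the kernel of
the action. In particular it is normal, and $G=G\o\times E$.
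\qed

\begin{thebibliography}{BDN94}

\bibitem[ABC99]{ABC99}
T.~Alt{\i}nel, A.~Borovik, and G.~Cherlin.
On groups of finite Morley rank with weakly embedded subgroups.
{\em J. Algebra}, 211:409--456, 1999.

\bibitem[ABC08]{ABC08}
T.~Alt{\i}nel, A.~Borovik, and G.~Cherlin.
{\em Simple groups of finite Morley rank}.
Mathematical Surveys and Monographs 145, American Mathematical Society, 2008.

\bibitem[AC99]{AC99}
T.~Alt{\i}nel and G.~Cherlin.
On central extensions of algebraic groups.
{\em J. Symbolic Logic}, 64:68--74, 1999.

\bibitem[Alt96]{Alt96}
T.~Alt{\i}nel.
Groups of finite Morley rank with strongly embedded subgroups.
{\em J. Algebra}, 180:778--807, 1996.

\bibitem[BDN94]{BDN94}
A.~Borovik, M.~DeBonis, and A.~Nesin.
CIT groups of finite Morley rank (I).
{\em J. Algebra}, 165:258--272, 1994.

\bibitem[BN94]{BN94}
A.~Borovik and A.~Nesin.
{\em Groups of finite Morley rank}.
Oxford Logic Guides 26, Oxford University Press, 1994.

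\bibitem[BP90]{BP90}
A.~Borovik and B.~Poizat.
Tores et $p$-groupes.
{\em J. Symbolic Logic}, 55:478--491, 1990.

\bibitem[DJ10]{DJ10}
A.~Deloro and E.~Jaligot.
Small groups of finite Morley rank with involutions.
{\em J. Reine Angew. Math.}, 644:23--45, 2010. arXiv:0809.2240.

\bibitem[DJ12]{DJ12}
A.~Deloro and E.~Jaligot.
Groups of finite Morley rank with solvable local subgroups.
{\em Comm. Algebra}, 40:1019--1068, 2012. arXiv:0802.1394.

\bibitem[DJ16]{DJ16}
A.~Deloro and E.~Jaligot.
Involutive automorphisms of $N_\circ^\circ$-groups of finite Morley rank.
{\em Pacific J. Math.}, 285:111--184, 2016. arXiv:1504.04593.

\bibitem[FT62]{FT62}
W.~Feit and J.~G. Thompson.
Finite groups which contain a self-centralizing subgroup of order $3$.
{\em Nagoya Math. J.}, 21:185--197, 1962.

\bibitem[Jal99]{Jal99}
E.~Jaligot.
Groupes de type mixte.
{\em J. Algebra}, 212:753--768, 1999.

\bibitem[Jal01]{Jal01}
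E.~Jaligot.
Groupes de rang de Morley fini de type pair avec un sous-groupe faiblement inclus.
{\em J. Algebra}, 240:413--444, 2001.

\bibitem[Lan02]{Lan02}
S.~Lang.
{\em Algebra}.
Third edition, Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem[Nes90a]{Nes90a}
A.~Nesin.
On sharply $n$-transitive superstable groups.
{\em J. Pure Appl. Algebra}, 69:73--88, 1990.

\bibitem[Nes90b]{Nes90b}
A.~Nesin.
On solvable groups of finite Morley rank.
{\em Trans. Amer. Math. Soc.}, 321:659--690, 1990.

\end{thebibliography}

\end{document}
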